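\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CW}{2\mathrm{CW}}
\newcommand{\Alg}{2\mathrm{Alg}}
\newcommand{\Fopp}{\mathbf{F}^{\mathrm{opp}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\none}{\varnothing}
\newcommand{\ta}{\mathbf{a}}
\newcommand{\tb}{\mathbf{b}}
\newcommand{\tc}{\mathbf{c}}
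\newcommand{\td}{\mathbf{d}}
\newcommand{\tth}{\mathbf{h}}
\newcommand{\tr}{\mathbf{r}}
\newcommand{\tv}{\mathbf{v}}
\newcommand{\tw}{\mathbf{w}}
\newcommand{\tx}{\mathbf{x}}
\newcommand{\ty}{\mathbf{y}}
\newcommand{\tW}{\mathbf{W}}

\begin{document}

\title[A short proof of the algebraic presentation of $\CW$]{A short proof of the algebraic presentation of the bordism category of 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bobtcheva's theorem that the bordism category $\CW$ of 2-complexes up to 2-equivalence is freely generated, as a symmetric monoidal category, by a unimodular cocommutative Hopf algebra. We turn the integral axioms into rules for manipulating a formal sum over the solutions of a system of group equations. These rules apply directly to arbitrary 2-complexes, so neither the Andrews--Curtis calculus nor any diagrammatic computation is needed.
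\end{abstract}

\maketitle

\section*{Introduction}

The generalized Andrews--Curtis problem asks whether two simple homotopy equivalent 2-complexes can always be deformed into each other without leaving dimension two \cite{AC65,HMS93}. The permitted steps are expansions and collapses of dimension at most two and homotopies of attaching maps. The relation they generate is called \textsl{2-equivalence} (or 3-deformation, as in \cite{HMS93}). Quinn \cite{Qu95} proposed to study it with topological quantum field theories; see \cite{KKN23} for the limitations of the unitary ones. Such a theory is a symmetric monoidal functor on a category $\CW$ whose objects are wedges of circles and whose morphisms are 2-equivalence classes of 2-complexes. Bobtcheva classified these functors by proving the following result, the first and principal theorem of \cite{Bo23}.

\begin{maintheorem}\label{main/thm}
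The circle is a unimodular cocommutative Hopf algebra in $\CW$. If $\Alg$ denotes the free symmetric monoidal category on such a Hopf algebra $H$, then the resulting functor $\Psi:\Alg\to\CW$, with $\Psi(H)=S^1$, is an equivalence of symmetric monoidal categories.
\end{maintheorem}

The proof in \cite{Bo23}, which is the only one we know of, first identifies $\CW$ with a category of group presentations modulo five Andrews--Curtis moves, using a relative form of Wright's theorem \cite{Wr75}. It then derives a list of antipode identities and a rigid structure on $\Alg$, and defines an inverse of $\Psi$ by a diagram in which a permutation carries each occurrence of a generator to its place in a relator. This diagram is shown to be independent of all choices, invariant under each move, and compatible with identities, composition, products and the symmetry.

The purpose of this note is to give a shorter proof, which uses no result of \cite{Bo23}. The inverse of $\Psi$ is of course the same, but we write it as a formal sum
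\[
Z(X)=\int_{\tb,\tc}\delta(\tr,T)\,[\tb],
\]
where $\tb$ and $\tc$ are the outgoing and the internal edges of $X$, the words $\tr$ are the boundaries of its 2-cells, and $T$ is a spanning tree. Three things are gained.
\begin{itemize}[leftmargin=2em]
\item Each of the three integral axioms becomes one rule for handling such sums, and everything else we need follows by eliminating a variable in two different ways. No permutations or dualities have to be tracked.
\item The rules prove the invariance of $Z$ under the topological moves themselves, for complexes with any number of vertices. The category of presentations and Wright's theorem drop out.
\item Every morphism of $\Alg$ is such a sum, for a formal reason. Hence $Z$ is inverse to $\Psi$ on each set of morphisms, and we never have to check that $Z$ is a functor or that it is monoidal.
\end{itemize}

Several ingredients are borrowed. The evaluation of group words in a cocommutative Hopf algebra rests on an observation of Fox \cite{Fo76}. It is the elementary half of Pirashvili's description of the category of free groups \cite{Pi02}, and our brackets are modelled on those of Habiro \cite{Ha16}. The Hopf structure of the circle, and its verification by eliminating generators, come from \cite{Bo23}. For a group algebra, $Z$ is a count of flat connections as in Dijkgraaf--Witten theory \cite{DW90}; Kuperberg's invariant \cite{Ku91} is a Hopf-algebraic relative. Our change of spanning tree is the Faddeev--Popov argument \cite{FP67}, which is familiar in discrete gauge theory (see for instance \cite{FL03}). Finally, normal forms of the kind in Lemma~\ref{normal/thm} occur when states are adjoined to a monoidal category \cite{HT12}, and in the graphical calculi for linear and polynomial equations \cite{BSZ17,GSK26}.

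\smallskip
\textsl{Organization.} Section~\ref{cw/sec} defines $\CW$, and Section~\ref{pres/sec} sets up a notation for its morphisms. Section~\ref{alg/sec} defines $\Alg$ and establishes the rules and the normal form. Theorem~\ref{main/thm} is proved in Section~\ref{equiv/sec}. Appendix~\ref{antipode/sec} shows that the antipode may be omitted from the definition of $\Alg$, as it is in \cite{Bo23}. We do not revisit the comparison with 4-dimensional 2-handlebodies made in that paper.

\section{Preliminaries on 2-complexes}\label{cw/sec}

\subsection{2-deformations}

Complexes are finite connected CW-complexes of dimension at most two. Let $Y_n$ be the wedge of $n$ oriented and numbered circles, with a single vertex $*$. A \textsl{bordism} from $Y_n$ to $Y_m$ is a complex $X$ containing $Y_n\vee Y_m$ as a subcomplex, taken up to cellular isomorphism fixing this subcomplex. The edges of $X$ outside $Y_n\vee Y_m$ are called \textsl{internal}.

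\begin{definition}\label{def/def}
Two bordisms from $Y_n$ to $Y_m$ are \textsl{2-equivalent} if they are connected by the following moves and their inverses, performed relative to $Y_n\vee Y_m$:
\begin{itemize}[leftmargin=3em]
\item[(d1)] add a new vertex and a new edge joining it to an old vertex;
\item[(d2)] add a new edge, and a new 2-cell whose boundary runs once along this edge and otherwise lies in the old complex;
\item[(d3)] replace the attaching map of a 2-cell $D$ by a map $S^1\to X^1$ homotopic to it in $X\smallsetminus D$.
\end{itemize}
\end{definition}

Moves (d1) and (d2) are the elementary expansions. Homotopies of the attaching maps of edges give nothing new. Indeed, to slide an end of an internal edge $e$ along an edge path avoiding $e$, use (d2) to add the slid edge and the 2-cell swept out by the slide. Then push all other 2-cells off $e$ by (d3), and collapse $e$ with the new 2-cell.

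\begin{lemma}\label{standard/thm}
Every bordism is 2-equivalent to a standard one, that is, one which has a single vertex and whose 2-cells are attached along edge paths.
\end{lemma}

\begin{proof}
Choose a spanning tree $T$ and slide the ends of all other edges along $T$ to $*$. The 1-skeleton becomes a wedge of $T$ and some circles. By (d3), turn the attaching maps of the 2-cells into edge paths in these circles, and then collapse $T$.
\end{proof}

\subsection{The category $\CW$}

The objects of $\CW$ are the $Y_n$, $n\geq0$, and its morphisms are the 2-equivalence classes of bordisms. (Only standard representatives are used in \cite{Bo23}; by Lemma~\ref{standard/thm} the morphisms are the same.) Composition is gluing along the common wedge of circles, and $\otimes$ is the one-point union at $*$. Both operations respect the moves and are associative, and they satisfy the interchange law. The identities and the symmetry are described in Proposition~\ref{cylinder/thm}.

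\section{Group presentations and 2-complexes}\label{pres/sec}

\subsection{Presentations of bordisms}

Bold symbols denote finite lists, and a \textsl{word} in a list of letters is an element of the free group on them. Let $\ta=(a_1,\dots,a_n)$, $\tb=(b_1,\dots,b_m)$ and $\tc$ be disjoint lists of letters, and let $\tr$ be a list of words in $\ta,\tb,\tc$, called \textsl{relators}. We write
\[
\langle\ta,\tb;\tc\mid\tr\rangle:Y_n\to Y_m
\]
for the class of the standard bordism with source edges $\ta$, target edges $\tb$, internal edges $\tc$, and one 2-cell attached along each entry of $\tr$. By (d3) it does not matter how the words are spelled. By Lemma~\ref{standard/thm}, every morphism of $\CW$ has this form.

\begin{lemma}\label{tietze/thm}
The morphism $\langle\ta,\tb;\tc\mid\tr\rangle$ is unchanged if
\begin{itemize}[leftmargin=3em]
\item[\textup{(a)}] a relator is inverted, or is replaced by a word equal to it modulo the other relators;
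\item[\textup{(b)}] an internal letter $c$ is eliminated by means of a relator $uc^{\pm1}v$, where $u,v$ do not involve $c$: we solve $uc^{\pm1}v=1$ for $c$, substitute the solution in the other relators, and delete $c$ and $uc^{\pm1}v$.
\end{itemize}
\end{lemma}

\begin{proof}
Inversion only reparametrizes a 2-cell, and the other change in (a) is (d3). In (b), the substitution is allowed by (a), and the deletion is then the inverse of (d2).
\end{proof}

\subsection{Mapping cylinders}

Let $\Fopp$ be the opposite of the category of finitely generated free groups. Its objects are the integers $n\geq0$. A morphism $n\to m$ is a list $\tw=(w_1,\dots,w_m)$ of words in $n$ letters, and composition is substitution, $\tv\circ\tw=\tv(\tw)$. It is strict symmetric monoidal: $\otimes$ concatenates lists written in disjoint letters, and the symmetry permutes letters. For $\tw$ written in the letters $\ta$, put
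\[
M(\tw)=\langle\ta,\tb;\none\mid\tb\tw^{-1}\rangle,
\qquad\text{where }\tb\tw^{-1}=(b_1w_1^{-1},\dots,b_mw_m^{-1}).
\]

\begin{proposition}\label{cylinder/thm}
The images under $M$ of the identities and symmetries of $\Fopp$ make $\CW$ a strict symmetric monoidal category, and $M:\Fopp\to\CW$ is a strict symmetric monoidal functor.
\end{proposition}

\begin{proof}
Clearly $M$ preserves $\otimes$. Eliminating the middle letters $\td$ gives
\[
M(\tv)\circ M(\tw)=\langle\ta,\tb;\td\mid\td\tw^{-1},\ \tb\,\tv(\td)^{-1}\rangle=M(\tv(\tw)).
\]
If $\tw$ is a permutation of the letters, the same elimination shows that composing any morphism with $M(\tw)$, on either side, just renumbers its boundary circles. This gives the identity laws and the naturality of the symmetry. The other axioms of a symmetry are inherited from $\Fopp$.
\end{proof}

\section{The category $\Alg$}\label{alg/sec}

\subsection{Hopf algebras and words}

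Let $(\C,\otimes,\one,\gamma)$ be a strict symmetric monoidal category. A \textsl{Hopf algebra} in $\C$ is an object $H$ with an algebra structure $(\mu,\eta)$, a coalgebra structure $(\Delta,\eps)$ for which $\mu$ and $\eta$ are coalgebra morphisms, and an invertible morphism $S:H\to H$ such that $\mu\circ(S\otimes\id)\circ\Delta=\eta\circ\eps=\mu\circ(\id\otimes S)\circ\Delta$. It is \textsl{cocommutative} if $\gamma\circ\Delta=\Delta$. We write $H^n$ for $H^{\otimes n}$ and $\id_n$ for its identity.

\begin{definition}\label{alg/def}
A Hopf algebra is \textsl{unimodular} if it comes with morphisms $\lambda:H\to\one$ and $\Lambda:\one\to H$ satisfying
\begin{gather}
(\lambda\otimes\id)\circ\Delta=\eta\circ\lambda=(\id\otimes\lambda)\circ\Delta,\tag{i1}\\
\mu\circ(\id\otimes\Lambda)=\Lambda\circ\eps=\mu\circ(\Lambda\otimes\id),\tag{i2}\\
\lambda\circ\Lambda=\id_\one.\tag{i3}
\end{gather}
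We denote by $\Alg$ the free strict symmetric monoidal category on a unimodular cocommutative Hopf algebra $H$. Its objects are the $H^n$, $n\geq0$.
\end{definition}

The object $1$ of $\Fopp$ is a cocommutative Hopf algebra with
\begin{equation}\label{five/eqn}
\mu=(xy),\qquad\eta=(1),\qquad\Delta=(x,x),\qquad\eps=(\,),\qquad S=(x^{-1}).
\end{equation}
Each axiom is an evident identity between lists of words; for instance, both sides of the compatibility of $\mu$ with $\Delta$ equal $(xy,xy)$. The next lemma is well known \cite{Pi02,Ha16}.

\begin{lemma}\label{words/thm}
For any cocommutative Hopf algebra $H$ in $\C$ there is a unique strict symmetric monoidal functor $\Fopp\to\C$, written $\tw\mapsto[\tw]$, that takes the Hopf algebra \eqref{five/eqn} to $H$.
\end{lemma}

\begin{proof}
Among cocommutative coalgebras in $\C$, the object $\one$ is terminal and $\otimes$ is the categorical product \cite{Fo76}: the projections are $\id\otimes\eps$ and $\eps\otimes\id$, and the morphism with components $f,g$ is $(f\otimes g)\circ\Delta$. Now $\mu$ and $\eta$ are coalgebra morphisms. So is $S$, because $\eps\circ S=\eps$, and because $\Delta\circ S$ and $(S\otimes S)\circ\Delta$ are respectively a left and a right convolution inverse of $\Delta$. The remaining Hopf axioms say that $H$ is a group object.

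Consequently the coalgebra morphisms $H^n\to H$ form a group, and precomposition with a coalgebra morphism is a group homomorphism. Let $[w]$ be the value of the word $w$ on the $n$ projections, and let $[\tw]:H^n\to H^m$ have components $[w_1],\dots,[w_m]$. Comparing components shows that composition, $\otimes$, $\gamma$ and the morphisms \eqref{five/eqn} are preserved. Uniqueness holds because any list of words can be produced by copying, discarding, permuting, inverting and multiplying letters and inserting $1$.
\end{proof}

\subsection{Formal sums}

From now on $H$ is the generator of $\Alg$. Let $\tr=(r_1,\dots,r_s)$ and $\tw=(w_1,\dots,w_m)$ be lists of words in the letters $\ta=(a_1,\dots,a_n)$ and $\tc=(c_1,\dots,c_k)$. Define
\begin{equation}\label{sum/eqn}
\int_{\tc}\delta(\tr)\,[\tw]\;=\;(\lambda^{\otimes s}\otimes\id_m)\circ[\tr,\tw]\circ(\id_n\otimes\Lambda^{\otimes k})\;:\;H^n\to H^m.
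\end{equation}
We call the $c_i$ the \textsl{bound letters} and the $r_i$ the \textsl{relators} of this expression. The order of the bound letters and the order of the relators are immaterial, since $\Lambda^{\otimes k}$ and $\lambda^{\otimes s}$ absorb symmetries by naturality.

\begin{remark}
In the group algebra of a finite group $G$, take $\Lambda=\sum_{g\in G}g$ and let $\lambda$ be the coefficient of $1$. Then \eqref{sum/eqn} sends $a_1\otimes\dots\otimes a_n$, with $a_i\in G$, to the sum of $w_1\otimes\dots\otimes w_m$ over all solutions $\tc\in G^k$ of $r_1=\dots=r_s=1$. This explains the notation and the rules below.
\end{remark}

\begin{proposition}\label{rules/thm}
Let $c$ be a bound letter and let $u,v$ be words not involving $c$. None of the following operations changes the morphism \eqref{sum/eqn}:
\begin{itemize}[leftmargin=3em]
\item[\textup{(r1)}] changing an entry of $\tw$ modulo the relators, or a relator modulo the other relators;
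\item[\textup{(r2)}] substituting $ucv$ for $c$ everywhere;
\item[\textup{(r3)}] if $ucv$ is a relator, deleting it and $c$, and substituting $u^{-1}v^{-1}$ for $c$ in all other words;
\item[\textup{(r4)}] inverting or conjugating a relator, or substituting $c^{-1}$ for $c$ everywhere.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\tx=(\ta,\tc)$. In (r2) and (r3) we may assume that $\tx=(\ty,c)$.

(r1) Let $\tW(t,\tx)$ be any list of words in $\tx$ and one more letter $t$. By Lemma~\ref{words/thm} and (i1),
\begin{align*}
(\lambda\otimes\id)\circ[r_1,\tW(r_1,\tx)]
&=[\tW]\circ\bigl(((\lambda\otimes\id_1)\circ\Delta)\otimes\id\bigr)\circ[r_1,\tx]\\
&=[\tW]\circ\bigl((\eta\circ\lambda)\otimes\id\bigr)\circ[r_1,\tx]
=(\lambda\otimes\id)\circ[r_1,\tW(1,\tx)].
\end{align*}
Take for $\tW$ the list $(r_2,\dots,r_s,\tw)$ with one entry multiplied by a conjugate of $t^{\pm1}$. We find that this entry may be multiplied by any conjugate of $r_1^{\pm1}$. Since any relator can be placed first, (r1) follows by iteration.

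(r2) The substitution precomposes $[\tr,\tw]$ with $[\ty,ucv]$. Let $\nu:H^3\to H$ be the bracket of the word $pcq$ in the letters $(p,q,c)$. Both halves of (i2) together give $\nu\circ(\id_2\otimes\Lambda)=\Lambda\circ(\eps\otimes\eps)$. Therefore
\[
[\ty,ucv]\circ(\id\otimes\Lambda)
=\bigl(\id\otimes(\nu\circ(\id_2\otimes\Lambda))\bigr)\circ[\ty,u,v]
=(\id\otimes\Lambda)\circ[\ty]=\id\otimes\Lambda,
\]
so the extra factor is absorbed by $\id_n\otimes\Lambda^{\otimes k}$.

(r3) By (r2), substitute $u^{-1}cv^{-1}$ for $c$. The given relator becomes $c$, and by (r1) we may set $c=1$ in all other words. Now $c$ occurs only as that relator, and contributes a tensor factor $\lambda\circ\Lambda$. This is $\id_\one$ by (i3).

(r4) Let $r$ be a relator and $z$ any word. Add a new bound letter $d$, and replace $r$ by the two relators $dr$ and $zdz^{-1}$. Eliminating $d$ by (r3) with the second relator gives back $r$, whereas eliminating it with the first gives $zr^{-1}z^{-1}$. So $r$ may be replaced by $zr^{-1}z^{-1}$. The case $z=1$ is inversion, and conjugation follows.

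Similarly, add to the original expression a new bound letter $d$ and the relator $cd$. Eliminating $d$ restores the expression, whereas eliminating $c$ yields the same expression with $d^{-1}$ in place of $c$.
\end{proof}

By (r4), rule (r3) also applies to a relator in which $c$ occurs once with exponent $-1$.

\begin{lemma}\label{normal/thm}
Every morphism of $\Alg$ has the form \eqref{sum/eqn}.
\end{lemma}

\begin{proof}
The brackets $[\tv]$ include the symmetries and the Hopf structure morphisms tensored with identities. Hence every morphism is a composite of morphisms of the types $[\tv]$, $\lambda\otimes\id$ and $\id\otimes\Lambda$. The identity $[\ta]$ has the form \eqref{sum/eqn}, and postcomposition with each type preserves this form. The first replaces $\tw$ by $\tv(\tw)$, the second turns $w_1$ into a relator, and the third appends a new letter to both $\tc$ and $\tw$.
\end{proof}

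\section{The equivalence $\Psi:\Alg\to\CW$}\label{equiv/sec}

\subsection{The functor $\Psi$}

Give $S^1=Y_1$ the cocommutative Hopf algebra structure obtained by applying $M$ to \eqref{five/eqn}. Let $\lambda=\langle a,\none;\none\mid a\rangle$ be the disk bounded by the source circle, and let $\Lambda=\langle\none,b;\none\mid\none\rangle$ be the target circle alone.

\begin{proposition}\label{psi/thm}
With this structure $S^1$ is unimodular. The corresponding strict symmetric monoidal functor $\Psi:\Alg\to\CW$ satisfies
\begin{equation}\label{psi/eqn}
\Psi\Bigl(\int_{\tc}\delta(\tr)\,[\tw]\Bigr)=\langle\ta,\tb;\tc\mid\tr,\ \tb\tw^{-1}\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Precomposing with $\Lambda$ makes a source edge internal. Postcomposing with $\lambda$ makes a target edge internal and caps it with a disk. After eliminating the letters introduced by identity factors, we get
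\begin{equation}\label{glue/eqn}
\begin{aligned}
(\lambda^{\otimes s}\otimes\id_m)\circ M(\tr,\tw)\circ(\id_n\otimes\Lambda^{\otimes k})
&=\langle\ta,\tb;\tc,\td\mid\td,\ \td\tr^{-1},\ \tb\tw^{-1}\rangle\\
&=\langle\ta,\tb;\tc\mid\tr,\ \tb\tw^{-1}\rangle.
\end{aligned}
\end{equation}
Special cases of this formula, together with Lemma~\ref{tietze/thm}, give the axioms:
\begin{align*}
(\lambda\otimes\id)\circ\Delta&=\langle a,b;\none\mid a,\,ba^{-1}\rangle=\langle a,b;\none\mid a,\,b\rangle=\eta\circ\lambda,\\
\mu\circ(\id\otimes\Lambda)&=\langle a,b;c\mid b(ac)^{-1}\rangle=\langle a,b;\none\mid\none\rangle=\Lambda\circ\eps,\\
\lambda\circ\Lambda&=\langle\none,\none;c\mid c\rangle=\id_{Y_0}.
\end{align*}
The other half of (i1) follows by cocommutativity, and that of (i2) by writing $ca$ for $ac$. Thus $\Psi$ exists. The uniqueness in Lemma~\ref{words/thm} gives $\Psi([\tw])=M(\tw)$ for all $\tw$, so \eqref{psi/eqn} follows from \eqref{glue/eqn}.
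\end{proof}

\subsection{The inverse map}

Let $X$ be any bordism from $Y_n$ to $Y_m$, with source edges $\ta$, target edges $\tb$ and internal edges $\tc$. Orient the internal edges. The attaching map of each 2-cell is homotopic in $X^1$ to a closed edge path, which spells a word in $\ta,\tb,\tc$. The cell determines this word up to conjugation and inversion, as the word represents the attaching map in $\pi_1(X^1/X^0)$. Let $\tr$ be the list of these words. Choose a spanning tree $T$ of $X^1$ and regard it as a list of one-letter words. All its edges are internal, because the others are loops. Put
\begin{equation}\label{Z/eqn}
Z(X)=\int_{\tb,\tc}\delta(\tr,T)\,[\tb]\;:\;H^n\to H^m.
\end{equation}

\begin{proposition}\label{invariance/thm}
The morphism $Z(X)$ depends only on the 2-equivalence class of $X$.
\end{proposition}

\begin{proof}
By (r4), the orientations and the choice of the words $\tr$ do not matter.

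\smallskip\noindent
\textsl{Independence of the tree.} Let $T'$ be another spanning tree. Take a list $\tth$ of new letters $h_p$, one for each vertex $p\neq*$, and set $h_*=1$. For an edge $e$ from $p$ to $q$ write $e^+=h_p\,e\,h_q^{-1}$ and $e^-=h_p^{-1}e\,h_q$. Consider
\[
J=\int_{\tb,\tc,\tth}\delta\bigl(\tr,\,T,\,(T')^+\bigr)\,[\tb].
\]
If $p\neq*$ is a leaf of $T'$, then $h_p$ occurs exactly once among these words. So (r3) deletes $h_p$ and its relator and changes nothing else. Pruning $T'$ in this way, one leaf at a time, reduces $J$ to \eqref{Z/eqn}.

On the other hand, by (r2) we may substitute $e^-$ for $e$ in $J$ for every internal edge $e$. The remaining edges are loops at $*$ and already satisfy $e^-=e$. The substitution turns $T$ into $T^-$ and $(T')^+$ into $T'$. It conjugates each word of $\tr$, because that word is a closed edge path. By (r4),
\[
J=\int_{\tb,\tc,\tth}\delta\bigl(\tr,\,T^-,\,T'\bigr)\,[\tb].
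\]
Pruning $T$ now reduces $J$ to \eqref{Z/eqn} with $T'$ in place of $T$.

\smallskip\noindent
\textsl{Invariance under \textup{(d1)} and \textup{(d2)}.} Let $c$ be the new edge. For (d1), add $c$ to the tree; this adds the relator $c$. For (d2), keep the tree; the new 2-cell adds a relator $cv$, where $v$ is a word in the old edges. In both cases $c$ occurs nowhere else, and (r3) deletes it along with the new relator.

\smallskip\noindent
\textsl{Invariance under \textup{(d3)}.} The free group on the edges, modulo $T$ and the words of the 2-cells other than $D$, is $\pi_1(X\smallsetminus D)$. The old and new words of $D$ are conjugate in this group, so (r4) and (r1) transform one into the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main/thm}]
Proposition~\ref{psi/thm} provides the Hopf algebra and the strict symmetric monoidal functor $\Psi$, which is bijective on objects. By Proposition~\ref{invariance/thm}, $Z$ is a map from the morphisms $Y_n\to Y_m$ to the morphisms $H^n\to H^m$. We show that it is inverse to $\Psi$. Note that $T$ is empty for a standard bordism.

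Any $f:H^n\to H^m$ can be written as $\int_{\tc}\delta(\tr)\,[\tw]$ by Lemma~\ref{normal/thm}. Using \eqref{psi/eqn} and eliminating $\tb$ by (r3), we obtain
\[
Z(\Psi(f))=\int_{\tb,\tc}\delta(\tr,\,\tb\tw^{-1})\,[\tb]=\int_{\tc}\delta(\tr)\,[\tw]=f.
\]
Any $X:Y_n\to Y_m$ can be written as $\langle\ta,\tb;\tc\mid\tr\rangle$ by Lemma~\ref{standard/thm}. Using \eqref{psi/eqn} with new target letters $\tb'$ and eliminating $\tb$ by Lemma~\ref{tietze/thm}(b), we obtain
\[
\Psi(Z(X))=\langle\ta,\tb';\tb,\tc\mid\tr,\ \tb'\tb^{-1}\rangle=X.
\]
Hence $\Psi$ is an isomorphism of strict symmetric monoidal categories.
\end{proof}

\appendix

\section{The antipode is redundant}\label{antipode/sec}

In the body of \cite{Bo23}, the generator of $\Alg$ is only required to be a cocommutative bialgebra satisfying (i1)--(i3), and the antipode is constructed there in the manner of Larson and Sweedler \cite{LS69}. We repeat this construction in our notation. Antipodes are unique and are preserved by strict monoidal functors, so it shows that the two definitions give the same category.

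\begin{proposition}
A cocommutative bialgebra with morphisms $\lambda,\Lambda$ satisfying \textup{(i1)--(i3)} has an antipode $S$, and $S^2=\id$.
\end{proposition}

\begin{proof}
Such a bialgebra is a monoid object among cocommutative coalgebras. The construction in Lemma~\ref{words/thm} therefore defines brackets, and the sums \eqref{sum/eqn}, for words without negative exponents. Put $S=\int_c\delta(ca)\,[c]$ and $S'=\int_c\delta(ac)\,[c]$. Then
\[
\mu\circ(S\otimes\id)\circ\Delta=\int_c\delta(ca)\,[ca]
=(\lambda\otimes\id)\circ\Delta\circ\mu\circ(\Lambda\otimes\id)
=\eta\circ\lambda\circ\Lambda\circ\eps=\eta\circ\eps.
\]
In the same way $\mu\circ(\id\otimes S')\circ\Delta=\int_c\delta(ac)\,[ac]=\eta\circ\eps$. So $S$ and $S'$ are a left and a right convolution inverse of $\id$, and $S=S'$ is an antipode. The proof of Lemma~\ref{words/thm} does not use the invertibility of $S$, and it gives $S^2=[(x^{-1})^{-1}]=\id$.
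\end{proof}

\end{document}
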